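\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CP}{\mathbb{CP}}

\title{{\sc Algebraic limit cycles on non-dicritical curves via the inverse integrating factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \vspace{-1.0cm}

\begin{abstract}
We determine the maximum number of algebraic limit cycles of a real
planar polynomial system whose invariant algebraic curves are
non-dicritical. If the associated foliation has degree $n\geq 2$, the
maximum is $(n-1)(n-2)/2$ for odd $n$ and $1+(n-1)(n-2)/2$ for even
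$n$. There is one exception: for $n=3$ and a non-invariant line at
infinity the maximum is $2$. This settles a conjecture of X.~Zhang
(2011), which is true apart from that case. When dicritical points are
allowed, we obtain the bound $m(n+1)(n+2)/2$, where $m$ is the largest
multiplicity of the invariant curve at those points.
\par Moreover, we prove that a system with a rational inverse
integrating factor whose numerator has degree $k$ has at most $k^2/16$
limit cycles, counted with multiplicity. This bound is attained
whenever $4$ divides $k$.
\end{abstract}
{\small{\noindent 2020 {\it AMS Subject Classification:} 34C07, 34C05, 32S65, 14P25}}

\section{Introduction and statement of the results \label{sect1}}

This work deals with differential systems
\begin{equation} \label{eq1}
\dot{x}\,=\,P(x,y), \qquad \dot{y}\,=\,Q(x,y),
\end{equation}
where $P$ and $Q$ are coprime real polynomials. We write
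$\X=P\partial_x+Q\partial_y$, $\deg\X=\max\{\deg P,\deg Q\}$ and
$\omega=P\,dy-Q\,dx$. The form $\omega$ defines a holomorphic foliation
$\F$ of $\CP^2$. Throughout the paper, $n$ is the degree of $\F$ and
$L=\{z=0\}$ is the line at infinity. Thus $n=\deg\X$ if $L$ is
invariant, and $n=\deg\X-1$ otherwise. In both cases $\omega$ has a
pole of order $n+2$ along $L$.
\par An algebraic curve $f=0$ is {\em invariant} if $\X f=Kf$ for some
polynomial $K$. A limit cycle is {\em algebraic} if it lies on an
invariant algebraic curve. A singular point of $\F$, real or complex,
finite or not, is {\em dicritical} if it has infinitely many
separatrices. An invariant curve is {\em non-dicritical} if its closure
in $\CP^2$ contains no dicritical point. We use the notation
\[
h(n)\,=\,\left\{\begin{array}{ll}
(n-1)(n-2)/2 & \mbox{if $n$ is odd},\\
1+(n-1)(n-2)/2 & \mbox{if $n$ is even},
\end{array}\right.
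\]
for Harnack's bound on the number of ovals of a curve of degree $n$.
\newline

The restriction of Hilbert's sixteenth problem to algebraic limit
cycles was posed by Llibre, Ram\'{\i}rez and Sadovskaia \cite{LRS}.
They obtained the sharp bound $h(n)$ for systems whose invariant curves
are nonsingular and in general position, also with respect to $L$. They
asked whether $1+(n-1)(n-2)/2$ is a bound in general. For nonsingular
curves in arbitrary position they gave a bound of order $n^4/4$ in
\cite{LRS2}. Zhang \cite{Zhang} extended the bound $h(n)$ to invariant
curves that, together with $L$, have only nodes. The preprint
\cite{OAI} announces that the number of all limit cycles is bounded by
some constant depending on the degree. We do not use that result.
\par Zhang also considered the systems all of whose invariant algebraic
curves are non-dicritical. Such curves may have very degenerate
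singularities. From Carnicer's theorem \cite{Carnicer} he derived the
bound $n(n-1)/2$ if $L$ is invariant and $n(n+1)/2$ if it is not, in
both cases increased by one for even $n$, see \cite[Theorem 2]{Zhang}.
After that theorem he stated the following conjecture.

\medskip
\noindent {\bf Conjecture} \cite{Zhang}. {\em In the non-dicritical
case, the best upper bound for the number of algebraic limit cycles is
$h(n)$.}
\medskip

\noindent As far as we know, Zhang's bounds have not been improved. Our
aim is to find the exact maximum. \newline

Our tool is the {\em inverse integrating factor}, that is, a function
$V\not\equiv0$ such that $\omega/V$ is closed. Limit cycles lie in its
zero set \cite{GLV}. Garc\'{\i}a, Giacomini and Grau
\cite{GGG1,GGG2} blow up a singular point and read
the dynamics from the {\em vanishing multiplicity} of $V$ along an
invariant curve. In particular, they show that the vanishing
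multiplicity on a limit cycle equals the multiplicity of that cycle.
We use this result in Theorem \ref{thiif}.
\par For Theorem \ref{thtame} we consider a function that is only a candidate to be an
inverse integrating factor: the equation $F$ of the curve that carries
the algebraic limit cycles. We compare the vanishing multiplicities of
$F$ and $\omega$ along the exceptional curves of a resolution. If
$\deg F$ is too large, the comparison forces $F$ to be a true inverse
integrating factor. This is impossible, because a polynomial inverse
integrating factor needs a non-real factor to produce a limit cycle.
\par Subsection \ref{sect11} contains the answer to the conjecture.
Subsection \ref{sect12} treats dicritical points, and Subsection
\ref{sect13} treats systems with a rational inverse integrating factor.
Section \ref{sect2} studies such factors near a limit cycle. The main
results are proved in Section \ref{sect3}.

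\subsection{Non-dicritical curves \label{sect11}}

We work in a class that contains both the nodal curves and the
non-dicritical ones.

\begin{definition} \label{deftame}
A reduced invariant curve $D\subset\CP^2$ is {\em tame} if each
singular point of $D$ is either an ordinary node of $D$ or a
non-dicritical point of $\F$.
\end{definition}

Each algebraic limit cycle lies on exactly one irreducible invariant
curve, see Lemma \ref{lemcycle}. Given finitely many algebraic limit
cycles, we call the union in $\CP^2$ of the corresponding curves their
{\em support}.

\begin{theorem} \label{thtame}
Let $n\geq2$, and let $C$ be the support of $r$ algebraic limit cycles
of system {\rm (\ref{eq1})}. Assume that $C$ is tame.
\begin{itemize}
\item[{\rm (i)}] If $n\neq3$, then $r\leq h(n)$. If $n=3$, then
$r\leq2$.
\item[{\rm (ii)}] If $L$ is invariant and $C\cup L$ is tame, then
$r\leq h(n)$ for every $n$.
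\item[{\rm (iii)}] The bound $h(n)$ is attained for every $n$, both
with $L$ invariant and with $L$ not invariant. The bound $2$ is
attained for $n=3$ with $L$ not invariant. In all these cases the limit
cycles can be taken hyperbolic and $\F$ can be taken without dicritical
points.
\end{itemize}
\end{theorem}

If $C$ is non-dicritical, then it is tame, and so is $C\cup L$ when $L$
is invariant. Hence Theorem \ref{thtame} settles the conjecture.

\begin{corollary} \label{corzhang}
Let $n\geq 2$, and consider the systems {\rm (\ref{eq1})} all of whose
invariant algebraic curves are non-dicritical. The maximum number of
algebraic limit cycles is exactly $h(n)$ if $L$ is invariant. If $L$ is
not invariant, the maximum is exactly $h(n)$ for $n\neq3$, and it is
$2=h(3)+1$ for $n=3$.
\end{corollary}

Statement (i) of Theorem \ref{thtame} also proves the bound proposed in
\cite{LRS} for every tame support, whatever its contact with $L$.

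\begin{remark} {\rm The inequality $\deg C\leq n+2$ is due to Cerveau
and Lins Neto \cite{CLN} for nodal curves and to Carnicer
\cite{Carnicer} for non-dicritical ones. That equality forces $\F$ to
be logarithmic is also known, see \cite{CLN,Brunella,CCM}. We reprove
these facts in the form that we need. Statement (ii) then follows by
showing that the equality case carries no limit cycle. Statement (i)
also requires the case $\deg C=n+1$, in which $\F$ need not be
logarithmic. We treat it with a residue argument and Castelnuovo's
genus bound.}
\end{remark}

The examples for statement (iii) belong to one family. Let $F_1,F_2$ be
homogeneous polynomials in $(x,y,z)$ of degrees $e_1,e_2\geq1$, with
$e_1+e_2=n+1$, and let $l_1,l_2$ be linear forms. The projective form
\begin{equation} \label{eqfam}
\Omega\,=\,F_2\,(l_1\,dF_1-e_1F_1\,dl_1)\,+\,F_1\,(l_2\,dF_2-e_2F_2\,dl_2)
\end{equation}
has coefficients of degree $n+1$ and leaves $F_1F_2=0$ invariant. In
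Section \ref{sect3} we remove all dicritical points from the next two
examples by a small change of $(F_1,F_2,l_1,l_2)$.

\begin{example} \label{ex1} {\rm This construction is due to
Christopher \cite{Christopher}. By Harnack's theorem there is a
nonsingular real curve $f=0$ of degree $n$ with $h(n)$ ovals in
$\mathbb{R}^2$, see \cite{LRS,GS}. We translate it so that all the
ovals lie in $x>0$. In (\ref{eqfam}) we take $F_1$ to be the
homogenization of $f$, and $F_2=z$, $l_1=x$, $l_2=-nx-y$. In the affine
plane we get
\[ \omega\,=\,x\,df+f\,dy\,=\,xf\left(\frac{df}{f}+\frac{dy}{x}\right). \]
The form $d(dy/x)=-x^{-2}dx\wedge dy$ has constant sign inside each
oval. By Green's theorem and Lemma \ref{lemmult}, all $h(n)$ ovals are
hyperbolic limit cycles.}
\end{example}

\begin{example} \label{ex2} {\rm Let $n=3$, $l_1=z$, $l_2=x$, and let
$F_1$, $F_2$ be the homogenizations of
\[ f_1=(x-2)^2+(y-2)^2-1, \qquad f_2=(x-2)^2+(y+2)^2-1. \]
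Then $\omega=f_2\,df_1+xf_1\,df_2-2f_1f_2\,dx$, so that
\[ \omega=f_1f_2\left(\frac{df_1}{f_1}+\eta_1\right)
=xf_1f_2\left(\frac{df_2}{f_2}+\eta_2\right), \]
with $\eta_1=x\,df_2/f_2-2\,dx$ and $\eta_2=df_1/(xf_1)-2\,dx/x$. The
form $\eta_i$ is analytic on the closed disc $f_i\leq0$. Moreover,
\[ d\eta_1=\frac{2(y+2)}{f_2}\,dx\wedge dy, \qquad
d\eta_2=\frac{2(2-y)}{x^2f_1}\,dx\wedge dy \]
are positive on the respective discs. By Lemma \ref{lemmult}, both
circles are hyperbolic limit cycles.}
\end{example}

\subsection{Curves through dicritical points \label{sect12}}

For supports that are not tame we do not determine the maximum, and we
do not decide the general question of \cite{LRS}. The same comparison
of vanishing multiplicities does give a bound, with no hypothesis on
the system.

\begin{theorem} \label{thdic}
Let $C$ be the support of $r$ algebraic limit cycles of system
{\rm (\ref{eq1})}. Let $m\geq1$ be an integer such that $C$ has
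multiplicity at most $m$ at every dicritical point of $\F$. Then
\[ \deg C\leq m(n+2) \qquad \mbox{and} \qquad
r\leq\frac{m(n+1)(n+2)}{2}. \]
\end{theorem}

For fixed $m$ the order $n^2$ is optimal, by Example \ref{ex1}. If, for
instance, $C$ has only double points (nodes, cusps, tacnodes and so on),
then $r\leq(n+1)(n+2)$. For curves with weighted homogeneous
singularities, degree bounds of this kind were obtained by Dimca and
Sernesi \cite{DS}.

\subsection{Systems with a rational inverse integrating factor \label{sect13}}

Every system with a Darboux first integral has a real rational inverse
integrating factor. If $k$ is the degree of its numerator, then
\cite{GLV} and Harnack's theorem bound the number of limit cycles by
about $k^2/2$. The obstruction used in Theorem \ref{thtame} has a
quantitative version, which gives the exact constant.

\begin{theorem} \label{thiif}
Assume that system {\rm (\ref{eq1})} has an inverse integrating factor
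$V=U/W$, where $U$ and $W$ are coprime real polynomials.
\begin{itemize}
\item[{\rm (i)}] The system has at most $(\deg U)^2/16$ limit cycles,
counted with multiplicity.
\item[{\rm (ii)}] If $\F$ has no dicritical points, then $V$ is a
polynomial of degree at most $\deg\X+1$. Hence the system has at most
$(\deg\X+1)^2/16$ limit cycles, counted with multiplicity.
\end{itemize}
\end{theorem}

Llibre and Rodr\'{\i}guez \cite{LR} realized every configuration of
limit cycles by a system with a polynomial inverse integrating factor.
By statement (i), such a factor must have degree at least $4\sqrt{r}$
when there are $r$ cycles. The next example shows that both statements
are sharp.

\begin{example} \label{ex3} {\rm Let $a,b$ be real polynomials of
degree $M$ with $M^2$ simple real common zeros, and put $l=a+ib$. For
small $\varepsilon>0$, the curve $a^2+b^2=\varepsilon$ has a small oval
around each of these zeros. Let $f$ be a real polynomial of degree $2M$
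close to $a^2+b^2-\varepsilon$. For a generic choice of $a$, $b$ and
$f$, the curves $f=0$, $l=0$, $\bar{l}=0$ and $L$ are nonsingular and
have normal crossings. We put
\[ \sigma=\frac{df}{f}-2\,\frac{d(a^2+b^2)}{a^2+b^2}
+\frac{a\,db-b\,da}{a^2+b^2}, \qquad V=f\,(a^2+b^2), \qquad
\omega=V\sigma. \]
The form $\sigma$ is closed. Its residues on the four curves are $1$,
$-2-i/2$, $-2+i/2$ and $2M$.
\par Near its poles $\sigma$ does not vanish, so it has no curve of
zeros. Hence $\deg\X=4M-1$ and $\deg V=4M$. On the poles, the singular
points of $\F$ are the crossings, where the quotient of the eigenvalues
is non-real or negative. Away from the poles there are local
holomorphic first integrals. Thus $\F$ has no dicritical points. By
Lemma \ref{lemmult}, each of the $M^2=(\deg V)^2/16$ small ovals is a
limit cycle with multiplier $e^{\pm2\pi}$.}
\end{example}

\section{Inverse integrating factors along a limit cycle \label{sect2}}

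In this section $\gamma$ is a periodic orbit of system (\ref{eq1}), and
$\Pi$ is its Poincar\'e map on a transversal segment. The segment has
an analytic coordinate $\rho$ that vanishes on $\gamma$. A complex
polynomial is called {\em real} if it is a constant multiple of a
polynomial with real coefficients.

\begin{lemma} \label{lemcycle}
Let $f=0$ be an invariant curve, irreducible over $\mathbb{C}$, that
meets $\gamma$. Then it contains $\gamma$, and it is the only
irreducible curve that does so. Moreover, $f$ is real, $\deg f\geq2$,
and $df\neq0$ on $\gamma$.
\end{lemma}
{\em Proof.} The equation $\X f=Kf$ shows that $f$ vanishes along
$\gamma$. Coprime polynomials have finitely many common zeros. This
gives the uniqueness, and it shows that $\bar f$ is proportional to
$f$. A line contains no periodic orbit, so $\deg f\geq2$. Near a point
of $\gamma$ the complexified vector field can be rectified, so $f=0$ is
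locally a single smooth leaf. Since $f$ is reduced, $df\neq0$ there.
\bbox \newline

It follows that $\gamma$ is a connected component of the real locus of
the normalization of $f=0$. By Harnack's theorem, an irreducible
invariant curve of degree $e$ and geometric genus $g$ therefore
contains at most
\begin{equation} \label{eqharnack}
\min\{g+1,\,h(e)\}
\end{equation}
periodic orbits. \newline

Now let $V=U/W$ be a real rational inverse integrating factor. The
curves of zeros and of poles of a closed form are invariant by the
foliation that it defines. Indeed, if $u^j\omega_0$ is closed, where
$j\neq0$ and $\omega_0$ is holomorphic, then $u$ divides
$du\wedge\omega_0$. Hence the irreducible factors of $U$ and $W$ define
invariant curves. By Lemma \ref{lemcycle}, at most one of them meets
$\gamma$. Its exponent $j\in\mathbb{Z}$ in $V$ is the {\em vanishing
multiplicity} of $V$ on $\gamma$. If there is no such factor, we put
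$j=0$. The restriction of $\omega/V$ to the transversal is then
$d\rho/v(\rho)$, where $v(\rho)$ is $\rho^j$ times a non-vanishing
analytic function.
\par The following lemma is due to Garc\'{\i}a, Giacomini and Grau
\cite{GGG1,GGG2}. We recall its short proof.

\begin{lemma} \label{lemggg} {\sc \cite{GGG1,GGG2}} \
If $\gamma$ is a limit cycle, then $j\geq1$ and $\gamma$ has
multiplicity $j$.
\end{lemma}
{\em Proof.} We integrate the closed form $\omega/V$ around the strip
swept by one turn of a small piece of the transversal, on one side of
$\gamma$. This gives $v(\Pi(\rho))=v(\rho)\,\Pi'(\rho)$. The leading
terms yield $\Pi'(0)^j=\Pi'(0)$. So if $\Pi'(0)\neq1$, then $j=1$.
Otherwise $\Pi(\rho)=\rho+c\rho^k+\cdots$, with $c\neq0$ and $k\geq2$.
Then $v(\Pi(\rho))/v(\rho)=1+jc\rho^{k-1}+\cdots$ and
$\Pi'(\rho)=1+kc\rho^{k-1}+\cdots$, and therefore $j=k$. \bbox

\begin{lemma} \label{lemwind}
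If $\gamma$ is a limit cycle, then $U$ has a non-real irreducible
factor $l$ such that the loop $l(\gamma)\subset\mathbb{C}\setminus\{0\}$
has nonzero winding number. In particular, if all the irreducible
factors of $U$ over $\mathbb{C}$ are real, then the system has no limit
cycles.
\end{lemma}
{\em Proof.} A closed rational form on $\mathbb{C}^2$ is the sum of a
logarithmic form and an exact one \cite{CM}. Thus
\[ \frac{\omega}{V}\,=\,\sum_i\lambda_i\,\frac{df_i}{f_i}+dR, \]
where $\lambda_i\in\mathbb{C}$, the $f_i$ are the irreducible factors
of $U$, and $R$ is a rational function with poles in $U=0$. By Lemma
\ref{lemcycle}, the non-real $f_i$ do not vanish on $\gamma$.
\par Suppose that all of them have winding number zero. Let $A$ be a
thin open annulus on one side of $\gamma$ and adjacent to it, on which
$UW\neq0$. Every $f_i$ has a single-valued logarithm on $A$. Hence
$\omega/V=dH$ on $A$ for a real function $H$. This function is constant
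along the orbits, so $H(\Pi(\rho))=H(\rho)$. On the transversal
$H'(\rho)=1/v(\rho)\neq0$, so $H$ is injective there. Then $\Pi$ is the
identity, which is a contradiction. \bbox \newline

The last lemma of this section is the standard computation used in the
examples.

\begin{lemma} \label{lemmult}
Let $\Gamma$ be an oval of a real curve $f=0$, with $df\neq0$ on
$\Gamma$. Assume that $\omega=u\,(df+f\eta)$ near $\Gamma$, where the
function $u$ and the form $\eta$ are real analytic and $u\neq0$. Then
$\Gamma$ is a periodic orbit with multiplier $\exp(-\oint_\Gamma\eta)$,
where $\Gamma$ is oriented by the flow.
\end{lemma}
{\em Proof.} The oval is invariant and $\omega\neq0$ on it. Along the
nearby orbits we have $d\log|f|=-\eta$. We take $\rho=f$ on the
transversal, integrate over one turn and let $\rho\to0$. \bbox

\section{Proofs of the results \label{sect3}}

We use the following known results.
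\begin{itemize}
\item[(A)] \cite[Corollaire 3.2.14]{Deligne}. Let $S$ be a smooth
projective surface and let $D'$ be a divisor with simple normal
crossings. Then every global section of $\Omega^1_S(\log D')$ is
closed.
\item[(B)] Bogomolov--Sommese, see \cite[Corollary 6.9]{EV}. In the
same situation, no invertible subsheaf of $\Omega^1_S(\log D')$ is big.
\item[(C)] Castelnuovo, see \cite[Chapter III]{ACGH}. An irreducible
curve of degree $s$ in $\CP^3$ that is not contained in a plane has
geometric genus at most $(s-2)^2/4$.
\item[(D)] \cite[Chapter 2]{BrunellaBook}. Let $E$ be a smooth compact
curve invariant by a foliation with normal bundle $N$ on a smooth
surface. Then $N\cdot E=E^2+Z$, where $Z$ is at least the number of
singular points of the foliation on $E$.
\item[(E)] \cite{CLN}, see also \cite{Zhang}. An irreducible curve of
degree $e$ and geometric genus $g$ that is invariant by $\F$ satisfies
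$2g-2\leq(n-1)e$.
\end{itemize}

\subsection*{Proof of Theorem {\rm \ref{thtame}}.}

We begin with the comparison of vanishing multiplicities. Let $D$ be a
reduced invariant curve. For $p\in\CP^2$, let $G_p$ be a reduced local
equation of $D$, and let $\omega_p$ be a holomorphic form with isolated
zeros that defines $\F$ near $p$.
\par Let $\pi:S\to\CP^2$ be a composition of blow-ups such that
$D'=\pi^{-1}(D)$ has simple normal crossings. We choose each center to
be a singular point of the reduced total transform of $D$ at that
stage. Let $\widetilde D$ be the strict transform of $D$, and let
$\widetilde\F$ be the transformed foliation. For an exceptional curve
$E$ over $p$, we denote by $\mu_E$ and $\nu_E$ the vanishing
multiplicities of $\pi^*G_p$ and $\pi^*\omega_p$ along $E$.
\par If $p$ is non-dicritical, then every exceptional curve over $p$ is
invariant. Otherwise the leaves transversal to it would project to
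infinitely many separatrices.

\begin{lemma} \label{lemnd}
If $p$ is non-dicritical, then $\mu_E\leq\nu_E+1$ for every exceptional
curve $E$ over $p$.
\end{lemma}
{\em Proof.} Let $E_1,\ldots,E_t$ be the exceptional curves over $p$,
and put $a_i=\mu_{E_i}-\nu_{E_i}$. Near $\pi^{-1}(p)$, the form
$\pi^*(\omega_p/G_p)$ is a meromorphic section of the conormal bundle of
$\widetilde\F$, with divisor $-\widetilde D-\sum_ka_kE_k$. All the
components of $D'$ are invariant there, so their intersections are
singular points of $\widetilde\F$. By (D),
\[ \Big(\widetilde D+\sum_ka_kE_k\Big)\cdot E_i\ \geq\
E_i^2+(D'-E_i)\cdot E_i\ =\ \Big(\widetilde D+\sum_kE_k\Big)\cdot E_i. \]
Thus $A=\sum_k(a_k-1)E_k$ satisfies $A\cdot E_i\geq0$ for all $i$.
Write $A=A_+-A_-$, where $A_\pm$ are effective and have no common
component. Then $0\leq A\cdot A_+\leq A_+^2$. The intersection form on
the $E_i$ is negative definite, so $A_+=0$. Hence $a_i\leq1$ for all
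$i$. \bbox

\begin{lemma} \label{lemlog}
If $D$ is tame, then $\pi^*(\omega_p/G_p)$ is logarithmic along $D'$
for every $p$.
\end{lemma}
{\em Proof.} A form that defines the foliation and has at most simple
poles along an invariant normal crossing curve is logarithmic. Indeed,
if $u=0$ and $v=0$ are invariant by $a\,du+b\,dv$, then $v$ divides $a$
and $u$ divides $b$. The case of one branch is the same.
\par If $p$ is a smooth point or a node of $D$, this applies to
$\omega_p/G_p$ itself, and the pull-back of a logarithmic form is
logarithmic. Every other point of $D$ is non-dicritical. There the same
observation applies on $S$, by Lemma \ref{lemnd}. \bbox \newline

From now on $C$ is the tame support of $r\geq1$ algebraic limit cycles,
and $s=\deg C$. We denote by $F$ a reduced affine equation of $C$ with
real coefficients, and by $\widehat F=z^sF$ its homogenization. By Lemma
\ref{lemcycle}, all the irreducible factors of $F$ are real and have
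degree at least $2$. The form $\Omega=z^{n+2}\omega$ is homogeneous,
with coefficients of degree $n+1$, and
\begin{equation} \label{eqinf}
\frac{\omega}{F}\,=\,z^{s-n-2}\,\frac{\Omega}{\widehat F}
\,=\,z^{s-n-1}\,\frac{\Omega}{z\widehat F}\,.
\end{equation}

\begin{lemma} \label{lemdeg}
We have $s\leq n+1$. If $L$ is invariant and $C\cup L$ is tame, then
$s\leq n$.
\end{lemma}
{\em Proof.} Suppose that $s\geq n+2$, and take $D=C$. By the first
equality in (\ref{eqinf}), near every point $p\in\CP^2$ the form
$\omega/F$ is a holomorphic multiple of $\omega_p/G_p$. By Lemma
\ref{lemlog}, its pull-back is a global section of
$\Omega^1_S(\log D')$, and by (A) it is closed. Hence $F$ is an inverse
integrating factor of system (\ref{eq1}). All its irreducible factors
are real, which contradicts Lemma \ref{lemwind}.
\par For the second claim, suppose that $s\geq n+1$. We repeat the
argument with $D=C\cup L$ and the second equality in (\ref{eqinf}).
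\bbox

\begin{lemma} \label{lemcast}
If $C$ is irreducible and $s=n+1$, then the geometric genus of $C$ is
at most $(n-1)^2/4$.
\end{lemma}
{\em Proof.} We take $D=C$, so that $\widetilde D$ is the normalization
of $C$. By Lemma \ref{lemlog}, the form $\Theta=\Omega/\widehat F$
pulls back to a global section of
$\Omega^1_S(\log D')\otimes\pi^*\mathcal{O}(1)$. Its residue along
$\widetilde D$ is a holomorphic section $\varphi$ of
$\pi^*\mathcal{O}(1)|_{\widetilde D}$.
\par We claim that $\varphi$ is not the restriction of a linear form
$l$. Suppose that it is. Then $l$ has real coefficients, because
$\Theta$ does and $s\geq2$. The form
\[ \Theta_l\,=\,l\,\frac{d\widehat F}{\widehat F}-s\,dl \]
is a meromorphic section of $\Omega^1_{\CP^2}(1)$. It is holomorphic
outside $C$, and it is logarithmic with residue $l$ along the smooth
part of $C$. Hence $\Theta-\Theta_l$ is holomorphic outside a finite
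set, and it extends to a global section of $\Omega^1_{\CP^2}(1)$. This
bundle has no nonzero sections, so $\Theta=\Theta_l$ and $l\neq0$. In
the affine plane we obtain
\[ \frac{\omega}{Fl}\,=\,\frac{dF}{F}-s\,\frac{dl}{l}. \]
Thus $Fl$ is an inverse integrating factor with real factors only. This
contradicts Lemma \ref{lemwind}, and the claim is proved.
\par The sections $x,y,z,\varphi$ are therefore linearly independent on
$\widetilde D$. They have no common zero, and the first three already
define a birational map onto $C$. So they map $\widetilde D$
birationally onto a curve of degree $s$ in $\CP^3$ that lies in no
plane. The lemma follows from (C). \bbox \newline

We can now prove statements (i) and (ii). By Lemma \ref{lemdeg}, there
are three cases.
\par {\em Case 1: $C$ is irreducible and $s\leq n$.} The function $h$ is
non-decreasing, so (\ref{eqharnack}) gives $r\leq h(n)$.
\par {\em Case 2: $C$ is irreducible and $s=n+1$.} By
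(\ref{eqharnack}) and Lemma \ref{lemcast},
\[ r\leq1+\left\lfloor (n-1)^2/4\right\rfloor. \]
For $n=2,3,4$ this bound is $1,2,3$, respectively, whereas $h(2)=1$ and
$h(4)=4$. For $n\geq5$ it is at most $(n-1)(n-2)/2$, because
$(n-1)(n-3)\geq4$.
\par {\em Case 3: $C$ is reducible.} Then $4\leq s\leq n+1$. Put
$b(e)=1+(e-1)(e-2)/2$. For $e,e'\geq2$ we have
$b(e)+b(e')=b(e+e')-ee'+2\leq b(e+e')$. We split the components of $C$
into two groups, of total degrees $e\geq2$ and $s-e\geq2$. By
(\ref{eqharnack}),
\[ r\leq b(s)-e(s-e)+2\leq2+\frac{(s-3)(s-4)}{2}
\leq2+\frac{(n-2)(n-3)}{2}. \]
This bound equals $2$ for $n=3$, and it is at most $(n-1)(n-2)/2$ for
$n\geq4$.
\par This proves (i). For (ii), only $n=3$ remains. Then Lemma
\ref{lemdeg} gives $s\leq3$, so we are in Case 1. \newline

For statement (iii) we need one more lemma. We say that a singular
point is {\em simple} if its two eigenvalues are nonzero and their
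quotient is not a positive rational number. A simple point has exactly
two separatrices, so it is non-dicritical.

\begin{lemma} \label{lemgen}
Fix $e_1,e_2\geq1$. For almost all real $(F_1,F_2,l_1,l_2)$, every
singular point of the form {\rm (\ref{eqfam})} in $\CP^2$ is simple.
\end{lemma}
{\em Proof.} We first allow complex parameters. Let $T$ and $\Delta$ be
the trace and the determinant of the linear part at a singular point.
The point fails to be simple exactly when $\Delta=0$, or when
$qT^2=(1+q)^2\Delta$ for some rational $q>0$. Since $\CP^2$ is
complete, each of these conditions is satisfied by some singular point
on an algebraic subset of the parameter space. The real points of a
countable union of proper algebraic subsets have measure zero. So it is
enough to find one complex parameter value for which all singular
points are simple.
\par Take $l_2=\lambda l_1$ with $\lambda\notin\mathbb{R}$. Then
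\[ \frac{\Omega}{l_1F_1F_2}\,=\,\frac{dF_1}{F_1}+\lambda\,\frac{dF_2}{F_2}
-(e_1+\lambda e_2)\,\frac{dl_1}{l_1}. \]
For generic $F_1,F_2,l_1$, the three polar curves are nonsingular and
have normal crossings. The singular points on them are the crossings.
These are simple, because the quotient of any two residues is non-real.
\par At a point outside the polar curves, the value of this closed form
can be moved in any direction by varying $F_1$. By Sard's theorem, its
zeros are nondegenerate for generic $F_1$. They are Morse points of a
local first integral, so the quotient of their eigenvalues is $-1$.
\bbox \newline

By Lemma \ref{lemgen}, we can move the parameters of Examples \ref{ex1}
and \ref{ex2} slightly so that all singular points become simple. The
foliation then has degree exactly $n$ and no dicritical points. The
ovals of $F_1F_2=0$ persist, they remain invariant, and they are still
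hyperbolic limit cycles.
\par Finally, we choose the line at infinity among the real lines close
to $z=0$, so that it misses these ovals. In Example \ref{ex1} we may
choose the invariant line $F_2=0$. In both examples we may also choose
a generic line, which is not invariant. This proves (iii). \bbox

\subsection*{Proof of Theorem {\rm \ref{thdic}}.}

We keep the notation introduced before Lemma \ref{lemnd}, with $D=C$
and $s=\deg C$. We put $\iota_E=1$ if the exceptional curve $E$ is
invariant, and $\iota_E=0$ otherwise.

\begin{lemma} \label{lemdic}
Let $m_p$ be the multiplicity of $C$ at $p$. Then
$\mu_E\leq m_p(\nu_E+\iota_E)$ for every exceptional curve $E$ over
$p$.
\end{lemma}
{\em Proof.} Let $k_E$ be the vanishing multiplicity along $E$ of the
pull-back of a local holomorphic area form at $p$. We prove by
induction on the blow-ups that
\begin{equation} \label{eqind}
\mu_E\leq m_pk_E \qquad \mbox{and} \qquad \nu_E-k_E\geq1-\iota_E.
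\end{equation}
These two inequalities imply the lemma.
\par Let $E$ come from blowing up a point $q$. Then
\[ \mu_E=m_q+\sum\mu_{E'}, \qquad \nu_E=l_q+\sum\nu_{E'}, \qquad
k_E=1+\sum k_{E'}. \]
The sums run over the earlier exceptional curves $E'$ through $q$. The
number $m_q\leq m_p$ is the multiplicity at $q$ of the strict transform
of $C$. The number $l_q$ is the order along $E$ of the pull-back of a
form with isolated zeros that defines the foliation at $q$. The first
inequality in (\ref{eqind}) follows at once.
\par For the second one we use
$\nu_E-k_E=l_q-1+\sum(\nu_{E'}-k_{E'})$, where each term of the sum is
non-negative. If $q$ is a singular point of the foliation, then
$l_q\geq1$, and $l_q\geq2$ when $E$ is not invariant. This gives the
inequality. If $q$ is a regular point, then $l_q=0$ and $E$ is
invariant. The total transform of $C$ is singular at $q$, so it cannot
be invariant near that regular point. Hence some $E'$ through $q$ is
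not invariant, and it satisfies $\nu_{E'}-k_{E'}\geq1$. Therefore
$\nu_E-k_E\geq0$. \bbox \newline

We apply Lemma \ref{lemdic} at the dicritical points and Lemma
\ref{lemnd} at the other ones. This gives $\mu_E\leq m(\nu_E+\iota_E)$
for every exceptional curve $E$.
\par Let $\mathcal{L}$ be the conormal bundle of $\widetilde\F$ twisted
by the invariant components of $D'$. As in the proof of Lemma
\ref{lemlog}, it is a subsheaf of $\Omega^1_S(\log D')$. If $H$ denotes
the pull-back of a line, we have the linear equivalences
\[ \mathcal{L}\sim-(n+2)H+\widetilde D+\sum_E(\nu_E+\iota_E)E, \qquad
sH\sim\widetilde D+\sum_E\mu_EE. \]
Therefore
\[ m\mathcal{L}\sim\big(s-m(n+2)\big)H+(m-1)\widetilde D
+\sum_E\big(m(\nu_E+\iota_E)-\mu_E\big)E. \]
The last two terms are effective. If $s>m(n+2)$, then $\mathcal{L}$ is
big, which contradicts (B). Hence $s\leq m(n+2)$.
\par Let $e_i\geq2$ and $g_i$ be the degrees and the geometric genera
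of the components of $C$. By (\ref{eqharnack}) and (E),
\[ r\leq\sum_i(g_i+1)\leq\sum_i\left(\frac{(n-1)e_i}{2}+2\right)
\leq\frac{(n+1)s}{2}\leq\frac{m(n+1)(n+2)}{2}. \]
\bbox

\subsection*{Proof of Theorem {\rm \ref{thiif}}.}

Let $f_i$ be the real irreducible factors of $U$, taken with real
coefficients, and let $j_i$ be their exponents. Choose one
representative $l_k$ from each conjugate pair of non-real irreducible
factors. We put
\[ N=\sum_ij_i\deg f_i, \qquad M=\sum_k\deg l_k, \]
so that $N+2M\leq\deg U$. By Lemma \ref{lemggg}, every limit cycle lies
on some curve $f_i=0$, and its multiplicity is $j_i$. By Lemma
\ref{lemwind}, some $l_k$ has nonzero winding number along it.
\par Fix $i$ and $k$. Since $f_i$ does not divide $l_k$, it fails to
divide at least one of the real polynomials ${\rm Re}\,l_k$ and
${\rm Im}\,l_k$. Call that polynomial $g$. If $l_k$ has nonzero winding
number along an oval, then $g$ takes both signs on the oval, so it has
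at least two zeros there. By B\'ezout's theorem, $f_i=0$ contains at
most $\deg f_i\,\deg l_k/2$ such ovals. Adding over $i$ and $k$, the
number of limit cycles counted with multiplicity is at most
\[ \frac{NM}{2}\,\leq\,\frac{(N+2M)^2}{16}\,\leq\,\frac{(\deg U)^2}{16}. \]
This proves (i). \newline

To prove (ii), put $\sigma=\omega/V$. Let $D$ be the union of the
curves of zeros and of poles of $\sigma$ in $\CP^2$, together with $L$
if $L$ is invariant. Since $\sigma$ is closed, $D$ is invariant. By
Seidenberg's theorem \cite[Chapter 1]{BrunellaBook}, we can blow up
points over $D$ until the total transform $D'$ has normal crossings and
all the singular points on it are reduced. This means that their
eigenvalues are not both zero, and that the quotient of the eigenvalues
is not a positive rational number. There are no dicritical points, so
all the components of $D'$ are invariant.

\begin{lemma} \label{lemcorner}
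If two components of $D'$ meet and the pull-back of $\sigma$ has a pole
along one of them, then it has a pole along the other.
\end{lemma}
{\em Proof.} Let $u=0$ and $v=0$ be the two components. Near their
intersection, the pull-back of $\sigma$ is
\[ u^\alpha v^\beta\left(A\,\frac{du}{u}+B\,\frac{dv}{v}\right), \]
where $A$ and $B$ are holomorphic and $vA\,du+uB\,dv$ has an isolated
zero. The eigenvalues at this point are $B(0,0)$ and $-A(0,0)$. Suppose
that $v=0$ is a pole and $u=0$ is not, that is, $\beta\leq0$ and
$\alpha\geq1$. Since the form is closed,
\[ \alpha B+uB_u\,=\,\beta A+vA_v. \]
If $\beta<0$, then $\alpha B(0,0)=\beta A(0,0)$. So both eigenvalues
are nonzero and their quotient is $-\beta/\alpha>0$, which is excluded.
If $\beta=0$, then $\alpha B+uB_u=0$ on $v=0$, and this forces
$B(u,0)\equiv0$. Then $v$ divides $vA\,du+uB\,dv$, which is also
excluded. \bbox \newline

The form $\sigma$ has a pole, because $\CP^2$ has no nonzero holomorphic
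$1$-forms. The curve $D'$ is connected, because any two plane curves
meet. By Lemma \ref{lemcorner}, $\sigma$ has a pole along every
component of $D$. In particular it has no curve of zeros, so $W$ is
constant.
\par The order of the pole of $\sigma$ along $L$ is $n+2-\deg V$. If
$L$ is invariant, this order is at least $1$, and $n=\deg\X$. If $L$ is
not invariant, the order is $0$, and $n=\deg\X-1$. In both cases
$\deg V\leq\deg\X+1$. The bound on the number of limit cycles now
follows from (i). \bbox

\end{document}
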